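\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\dotp}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

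\begin{document}

\title{\bf\Large A Short Proof of the Asymptotic Product Form for Multiclass
Queueing Networks with SBP Service Policies in Multi-scale Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Huo showed that, in multi-scale heavy traffic, the scaled steady-state
queue lengths of a static buffer priority network become independent and
exponential. Their argument goes through uniform bounds on high moments of the
low-priority queues. We give a short, self-contained proof that needs no moment
bound on those queues. It inserts two test functions into one second-order
balance equation: a complex exponential, and a Lyapunov function that can be
written down for any $\calp$-matrix. The hypotheses become weaker as well.
Finite variances of the primitives and uniform integrability of the
high-priority queues are enough, whatever the number of stations.
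\end{abstract}

\begin{quotation}
\noindent{\bf Keywords}: multiclass queueing networks, multi-scale heavy
traffic, product form, basic adjoint relationship, $\calp$-matrix

\medskip
\noindent{\bf Mathematics Subject Classification}: 60K25, 60F05, 90B22
\end{quotation}

\section{Introduction}

This paper gives a new proof of the main theorem of \citet{DaiHuo}. That theorem
concerns a multiclass queueing network with $J$ stations and a static buffer
priority (SBP) policy, in which station $j$ has spare capacity of order $r^j$.
As $r\to0$, the lowest-priority queues, scaled by $r,r^2,\ldots,r^J$, converge
in steady state to independent exponential random variables.

The two-station, five-class re-entrant line studied by \citet{DaiHuo,DaiHuoCase}
shows where the difficulty lies. Every job passes through classes $1,\ldots,5$
in order. Station 1 serves classes $5,3,1$ and station 2 serves classes $2,4$,
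in decreasing order of priority. The proof below specializes to the following
statement.

\begin{proposition}\label{prop:example}
For this line, under the assumptions of Theorem~\ref{thm:main}, the pair
$(rZ_1^{(r)},r^2Z_4^{(r)})$ of scaled steady-state queue lengths converges in
distribution to a pair of independent exponential random variables. Moreover,
\begin{equation}\label{eq:example}
\Prob\big(r^2Z_1^{(r)}>\delta\ \big|\ \text{station 2 is idle}\big)\to0
\quad\text{for every }\delta>0.
\end{equation}
\end{proposition}

The limit of $r^2Z_4^{(r)}$ is found by balancing the work in the network that
is destined for station 2. This work includes the jobs of class 1, so it need
not vanish when station 2 is idle. Estimate \eqref{eq:example} says that it
nearly does. Since the conditioning event has probability of order $r^2$,
tightness of $rZ_1^{(r)}$ does not imply \eqref{eq:example}.

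\citet{DaiHuo} obtain such estimates from H\"older's inequality and a uniform
bound on moments of order greater than $J$. Their argument for that bound is a
double induction on four inequalities. They combine it with truncated
exponential test functions, whose exponents are defined implicitly, and with
several lemmas that compare the resulting transforms.

We prove estimates like \eqref{eq:example} directly, and all of these steps
disappear. The proof has three parts.
\begin{enumerate}
\item A basic adjoint relationship (BAR), accurate to second order, holds for
all test functions with bounded derivatives (Proposition~\ref{prop:bar}).
\item A complex exponential in this BAR identifies the limit at one station. It
gives tightness at the same time.
\item A Lyapunov function in the same BAR shows that this station's queue is
negligible while a more heavily loaded station is idle. This is what part 2
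needs at the next station.
\end{enumerate}
The new ingredient is the Lyapunov function (Lemma~\ref{lem:V}). It is an
average of linear functions over a threshold that is uniform on a logarithmic
scale.

Sections~\ref{sec:model} and~\ref{sec:main} set out the model and the theorem,
and Section~\ref{sec:proof} proves it. Appendix~\ref{sec:appendix} contains the
derivation of the BAR and a matrix computation. From outside the paper we use
only textbook facts, such as Wald's identities, Schur's determinant formula and
L\'evy's continuity theorem.

\subsection{Literature Review}

Exact product forms go back to \citet{Jackson}, but they are generally lost when
the primitives are not exponential. \citet{DGX} introduced multi-scale heavy
traffic and recovered a product form in the limit for generalized Jackson
networks, using the moment bounds of \citet{GCD}. \citet{DaiHuo} extended this
result to SBP networks. The plan of eliminating the lighter stations and
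factoring off one exponential at a time comes from these papers, and we keep it.
\citet{CDG} use a block Gaussian elimination to obtain process-level limits for
generalized Jackson networks. For sufficient conditions for moment bounds on
high-priority queues, see \citet{CDZ}.

\citet{GCDG} study reflecting Brownian motion in the same regime. For a general
$\calp$-matrix they assume a uniform moment bound, and they list its validity as
an open problem. The obstacle is that idleness at a heavier station may push a
lighter queue upward. In Appendix~B of \citet{DaiHuo} this effect is the cross
term $T_2$, whose estimate is omitted there. Lemma~\ref{lem:V} is designed to
give this effect a favorable sign.

The BAR originates with \citet{HW}, and \citet{BDM17,BDM25} developed it for
networks with general primitives. We borrow the truncation of residual times
from the latter two papers. Correcting the queue length by a linear function of
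the residual times, so that its jumps have mean zero, is a device used by
\citet{GCD} and \citet{BS}. Our exponential step is an instance of the transform
method; see \citet{HLM}. Smooth Lyapunov functions with sign conditions along
the directions of reflection were constructed by \citet{DW} from stable fluid
paths, and linear ones were studied by \citet{Chen}. Ours controls only one
coordinate and requires no fluid analysis. Its construction adapts the familiar
logarithmic cutoff.

\section{Multiclass Queueing Networks}\label{sec:model}

The model and most of the notation are those of \citet{DaiHuo}. There are $J$
single-server stations with unlimited buffers, and a set
$\calk=\{1,\ldots,K\}$ of classes. Class $l$ is served at station $s(l)$, with
service times $m_lT_{s,l}(i)$, $i\ge1$. Put $\mu_l=1/m_l$. Each class $l$ in a
set $\cale\subseteq\calk$ receives outside arrivals with inter-arrival times
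$T_{e,l}(i)/\alpha_l$, and $\alpha_l=0$ for $l\notin\cale$. The routing vector
$\xi^{(l)}(i)$ of the $i$th job to complete class $l$ is the unit vector
$e^{(l')}$ with probability $P_{ll'}$. With the remaining probability it is $0$,
and the job leaves. The matrix $I-P$ is invertible. The sequences
$T_{e,l}(\cdot)$, $T_{s,l}(\cdot)$ and $\xi^{(l)}(\cdot)$ are i.i.d.\ and
mutually independent, and the $T$'s are nonnegative with mean one.

\begin{assumption}\label{ass:moment}
The variances $c_{e,l}^2=\Var(T_{e,l})$, $l\in\cale$, and
$c_{s,l}^2=\Var(T_{s,l})$, $l\in\calk$, are finite.
\end{assumption}

\paragraph*{SBP Service Discipline.}
The classes at each station are strictly ranked. The server works on the oldest
job of its highest nonempty class, and preempted service is later resumed. We
give the label $j$ to the lowest class at station $j$, and write
$\call=\{1,\ldots,J\}$ and $\calh=\calk\setminus\call$. Let $H(l)$ consist of
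$l$ and the classes ranked above it at station $s(l)$. Let $l+$ be the class
immediately above $l$, if there is one.

\paragraph*{Traffic Equation.}
Let $\lambda$ solve $\lambda=\alpha+P^\top\lambda$, and put
\[
\beta_l=1-\sum_{l'\in H(l)}\lambda_{l'}m_{l'},\qquad l\in\calk .
\]
For $j\in\call$ we have $\beta_j=1-\rho_j$, where $\rho_j$ is the traffic
intensity of station $j$.

\paragraph*{Markov Process.}
The state $X(t)=(Z(t),R_e(t),R_s(t))$ lists the queue lengths, the residual
inter-arrival times and the residual service times. If class $l$ is empty, then
$R_{s,l}$ is the service time of its next job. Paths are right continuous, and
simultaneous events are carried out one at a time in a fixed order. We write
\[
Y_l=\one\{Z_{l'}=0\text{ for all }l'\in H(l)\},\qquad l\in\calk .
\]
For $j\in\call$, this is the indicator that station $j$ is idle.

\section{Multi-scale Heavy Traffic Assumption and the Main Result}
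\label{sec:main}

Consider networks indexed by $r\in(0,1)$ that differ only in their mean service
times $m^{(r)}$. All limits are taken as $r\to0$.

\begin{assumption}[Multi-scale heavy traffic]\label{ass:ht}
We have $m_l^{(r)}\to m_l>0$ for $l\in\calk$, and
$\beta_j^{(r)}/r^j\to b_j\in(0,\infty)$ for $j\in\call$.
\end{assumption}

\begin{assumption}\label{ass:stable}
Each $X^{(r)}(\cdot)$ has a stationary distribution.
\end{assumption}

We fix one stationary distribution for each $r$ and start the process from it.
A variable written without a time argument is evaluated at time $0$.

\begin{assumption}\label{ass:ui}
For some $r_0>0$, the family $\{Z_l^{(r)}:l\in\calh,\ r<r_0\}$ is uniformly
integrable.
\end{assumption}

The last assumption involves matrices defined in Section~\ref{sec:param}. Recall
that a $\calp$-matrix is a square matrix whose principal minors are all
positive.

\begin{assumption}\label{ass:P}
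The matrix $A_H$ is invertible, and the reflection matrix $R$ is a
$\calp$-matrix.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:moment} and \ref{ass:ht}--\ref{ass:P},
\[
\big(rZ_1^{(r)},r^2Z_2^{(r)},\ldots,r^JZ_J^{(r)},rZ_H^{(r)}\big)\Rightarrow
\big(Z_1^\ast,\ldots,Z_J^\ast,0\big),
\]
where $Z_H^{(r)}=(Z_l^{(r)})_{l\in\calh}$. The $Z_k^\ast$ are independent, and
$Z_k^\ast$ is exponential with mean
\[
d_k=\frac{\sigma_k^2}{2(1-w_{kk})\mu_kb_k},\qquad \sigma_k^2=2q^\ast(u^{(k)}).
\]
\end{theorem}

An exponential variable with mean $0$ is understood to be $0$.

\begin{remark}
This contains Theorem~3.1 of \citet{DaiHuo}. They take
$m_l^{(r)}=m_l+r^{s(l)}m_l^\ast$ with $\beta_j^{(r)}=r^jb_j$, and they require
the stationary distribution to be unique. They also assume finite moments of
order $J+1+\delta_0$ for the primitives, and bounded moments of order
$J+\epsilon_0$ for $Z_H^{(r)}$. These conditions imply ours. We neither use nor
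prove their separate moment bound for the low-priority queues.
\end{remark}

\begin{remark}
If $\calh$ is empty, then Assumption~\ref{ass:ui} is vacuous and
$R=I-P^\top$ is a $\calp$-matrix. The theorem then gives the limit of
\citet{DGX} with finite variances in place of $J+1+\delta_0$ moments. They ask
whether that moment condition can be weakened.
\end{remark}

\subsection{Postponed Parameter Definition}\label{sec:param}

For index sets $D$ and $D'$, we write $A_{DD'}$ for the corresponding submatrix
of a matrix $A$, and $A_D=A_{DD}$. The subscripts $L$ and $H$ stand for $\call$
and $\calh$. From now on $\mu_l=1/m_l$ denotes the limiting service rate.

\paragraph*{Reflection Matrix.}
Let $B_{ll'}=\one\{l'=l+\}$, and put
\[
A=(I-P^\top)\diag(\mu)(I-B),\qquad
Q=P_L-P_{LH}A_H^{-\top}A_{LH}^\top,\qquad R=I-Q^\top .
\]
Let $A^{(r)}$ be defined like $A$, with $\mu^{(r)}$ in place of $\mu$. Then
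$A^{(r)}\to A$. Since $B$ is nilpotent, $A^{(r)}$ is invertible.

\paragraph*{Variance Parameter.}
For $k\in\call$, put
\[
w_{1:k-1,k}=(I-Q_{1:k-1})^{-1}Q_{1:k-1,k},\qquad
w_{kk}=Q_{kk}+Q_{k,1:k-1}w_{1:k-1,k},
\]
with $w_{11}=Q_{11}$. The vector $u^{(k)}\in\R^K$ has components
\[
u_L^{(k)}=(w_{1k},\ldots,w_{k-1,k},1,0,\ldots,0)^\top,\qquad
u_H^{(k)}=-A_H^{-\top}A_{LH}^\top u_L^{(k)} .
\]
Finally, for $\theta\in\R^K$,
\begin{equation}\label{eq:q}
2q^\ast(\theta)=\sum_{l\in\cale}\alpha_lc_{e,l}^2\theta_l^2+
\sum_{l\in\calk}\lambda_l\Big(\sum_{l'\in\calk}P_{ll'}\theta_{l'}^2-(P\theta)_l^2
+c_{s,l}^2\big(\theta_l-(P\theta)_l\big)^2\Big).
\end{equation}
We write $\Sigma$ for the symmetric matrix with
$\theta^\top\Sigma\theta=2q^\ast(\theta)$.

\section{Proof of Main Result}\label{sec:proof}

Throughout, $r$ is small, and we drop the superscript $(r)$ from $\beta$ and
from random variables. The norm $|\cdot|$ is the $\ell^1$ norm. The letter $C$
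denotes constants that depend neither on $r$ nor on time. For a matrix $\Gamma$,
we write
$\Gamma:\nabla^2f=\sum_{l,l'}\Gamma_{ll'}\partial_l\partial_{l'}f$.

\subsection{BAR}

Call a family of smooth real or complex functions $f=f^{(r)}$
\emph{admissible} if their derivatives of orders one, two and three are bounded,
uniformly in $r$. The next proposition holds all that we need to know about the
dynamics. It is proved in Appendices~\ref{sec:rates} and~\ref{sec:barproof}.

\begin{proposition}\label{prop:bar}
We have $\E Y=\beta$. Moreover, let $\varepsilon=\varepsilon(r)>0$ tend to $0$.
Then there is a random vector $W\in\R^K$, a function of $X$, such that
$|W-\varepsilon Z|$ is bounded by a deterministic $o(1)$ and
\begin{equation}\label{eq:bar}
\E\dotp{A^{(r)}(Y-\beta),\nabla f(W)}
+\frac{\varepsilon}{2}\,\E\big[\Sigma:\nabla^2f(W)\big]=o(\varepsilon)
\end{equation}
for every admissible $f$.
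\end{proposition}

\subsection{Eliminating the Lighter Classes}

Fix $k\in\call$, and split the classes into
\[
F=F_k=\calh\cup\{1,\ldots,k-1\}\quad\text{and}\quad S=S_k=\{k,\ldots,J\}.
\]
Define a linear map $\Pi:\R^K\to\R^S$ and a matrix $G$ by
\[
\Pi z=z_S-A_{SF}A_F^{-1}z_F,\qquad G=A_S-A_{SF}A_F^{-1}A_{FS}.
\]
Then $\Pi Ay=Gy_S$ for all $y\in\R^K$. The following facts are checked in
Appendix~\ref{sec:algebra}.

\begin{lemma}\label{lem:algebra}
The matrix $A_F$ is invertible, and $G$ is a $\calp$-matrix. Row $k$ of $\Pi$ is
$(u^{(k)})^\top$, and $G_{kk}=(1-w_{kk})\mu_k$.
\end{lemma}

Define $\Pi^{(r)}$ and $G^{(r)}$ in the same way from $A^{(r)}$. They converge
to $\Pi$ and $G$. Given $\varepsilon(r)\to0$, put $\hZ=\Pi^{(r)}W$. Then
\begin{equation}\label{eq:close}
|\hZ-\varepsilon Z_S|\le C\varepsilon|Z_F|+o(1),
\end{equation}
where the $o(1)$ is deterministic. For admissible $g$ on $\R^S$, the choice
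$f(z)=g(\Pi^{(r)}z)$ in \eqref{eq:bar} gives
\begin{equation}\label{eq:barS}
\sum_{l\in S}\E\Big[(Y_l-\beta_l)\dotp{G^{(r)}_{\cdot l},\nabla g(\hZ)}\Big]
+\frac{\varepsilon}{2}\,\E\big[\Gamma:\nabla^2g(\hZ)\big]=o(\varepsilon).
\end{equation}
Here $G^{(r)}_{\cdot l}$ is column $l$ of $G^{(r)}$, and
$\Gamma=\Pi\Sigma\Pi^\top$. By Lemma~\ref{lem:algebra},
$\Gamma_{kk}=\sigma_k^2$.

\subsection{A Lyapunov Test Function}

We need a function that is close to $x_k$ and that decreases whenever a heavier
station idles. The function $x_k$ itself will not do, since $G_{kl}$ may be
positive.

\begin{lemma}\label{lem:V}
Let $G$ be a $\calp$-matrix indexed by $S=\{k,\ldots,J\}$. There are a constant
$\kappa>0$ and a smooth function $V:\R^S\to\R$, with bounded derivatives of
every positive order, such that $V(x)-x_k$ is bounded and
\begin{align}
\dotp{G_{\cdot k},\nabla V(x)}&\ge\kappa&&\text{for all }x,\label{eq:V1}\\
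\dotp{G_{\cdot l},\nabla V(x)}&\le-\kappa&&\text{if }l>k\text{ and }|x_l|\le1.
\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
For each $D\subseteq S\setminus\{k\}$, the matrix $G_D$ is invertible. So there
is a unique $p^D\in\R^S$ with
\[
p^D_k=1,\qquad p^D_l=0\ \text{ for }l\notin D\cup\{k\},\qquad
\dotp{G_{\cdot l},p^D}=-2\kappa\ \text{ for }l\in D .
\]
It is continuous in $\kappa$. At $\kappa=0$, Schur's formula gives
$\dotp{G_{\cdot k},p^D}=\det G_{D\cup\{k\}}/\det G_D>0$, where the empty
determinant is $1$. Fix $\kappa>0$ so small that
$\dotp{G_{\cdot k},p^D}\ge2\kappa$ for all $D$.

Let $D(x,y)=\{l>k:|x_l|\le y\}$. For a large constant $\Lambda$, define
\[
p(x)=\frac1\Lambda\int_2^{2e^\Lambda}p^{D(x,y)}\,\frac{dy}{y},\qquad
\widetilde V(x)=\dotp{x,p(x)} .
\]
The vector $p(x)$ is an average of the $p^D$. If $l>k$ and $|x_l|\le2$, then
every set in this average contains $l$. Hence
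\begin{equation}\label{eq:p}
\dotp{G_{\cdot k},p(x)}\ge2\kappa,\qquad
\dotp{G_{\cdot l},p(x)}=-2\kappa\quad\text{if }l>k\text{ and }|x_l|\le2 .
\end{equation}
Also $|\dotp{x,p^{D(x,y)}}-x_k|\le Cy$, so $\widetilde V(x)-x_k$ is bounded.

Moving one coordinate of $x$ by a distance $h$ changes $D(x,y)$ only for $y$ in
an interval of length at most $h$. So $p$ is Lipschitz, and $\widetilde V$ is
locally Lipschitz. Outside a null set, the numbers
$|x_{k+1}|,\ldots,|x_J|,2,2e^\Lambda$ are distinct. At such a point,
$\partial_lp(x)=0$ unless $l>k$ and $2<|x_l|<2e^\Lambda$, in which case
\[
\partial_lp(x)=\frac{p^{D\setminus\{l\}}-p^D}{\Lambda x_l},\qquad D=D(x,|x_l|).
\]
The numerator is supported on $D$, and $|x_{l'}|\le|x_l|$ for $l'\in D$.
Therefore $|\dotp{x,\partial_lp(x)}|\le C/\Lambda$, with $C$ independent of
$\Lambda$. It follows that $|\nabla\widetilde V-p|\le C/\Lambda$ almost
everywhere.

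Fix $\Lambda$ large. By \eqref{eq:p}, $\widetilde V$ satisfies \eqref{eq:V1}
almost everywhere, and it satisfies \eqref{eq:V2} almost everywhere on
$\{|x_l|\le2\}$. Its gradient is bounded. Let $V$ be the convolution of
$\widetilde V$ with a smooth probability density supported in the unit ball.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We show by induction on $k\in\call$ that, for every $\delta>0$,
\begin{align}
&\Prob\big(r^k|Z_{F_k}|>\delta\big)\to0,\tag{I$_k$}\\
&\Prob\big(r^n|Z_{F_k}|>\delta,\ Y_l=1\big)=o(r^n)
\quad\text{for all }l,n\in S_k.\tag{II$_k$}
\end{align}
For $k=1$ we have $F_1=\calh$. Both statements then follow from
Assumption~\ref{ass:ui}, because for every $n\ge1$,
\[
\Prob\big(r^n|Z_H|>\delta\big)\le
\frac{r^n}{\delta}\,\E\big[|Z_H|\,\one\{|Z_H|>\delta r^{-n}\}\big]=o(r^n).
\]
Now fix $k$, and assume (I$_k$) and (II$_k$).

\paragraph*{Step 1: factoring off station $k$.}
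Fix $\eta\in\R^J$. With $\ii=\sqrt{-1}$, define
\[
\phi_k^{(r)}=\E\exp\Big(\ii\sum_{l=k}^J\eta_lr^lZ_l\Big),\qquad
\psi_k^{(r)}=\E\Big[\exp\Big(\ii\sum_{l=k+1}^J\eta_lr^lZ_l\Big)\,\Big|\,Y_k=1\Big],
\]
and $\phi_{J+1}^{(r)}=1$. We claim that
\begin{equation}\label{eq:factor}
(1-\ii d_k\eta_k)\,\phi_k^{(r)}=\phi_{k+1}^{(r)}+o(1).
\end{equation}
This is trivial for $\eta_k=0$, so let $\eta_k\ne0$.

In \eqref{eq:barS}, take $\varepsilon=r^k$ and $g(x)=e^{\ii\dotp{\theta,x}}$,
where $\theta_l=\eta_lr^{l-k}$ for $l\in S$. Note that
$\theta\to\eta_ke^{(k)}$. The terms with $l>k$ are $o(r^k)$, since
$\E|Y_l-\beta_l|\le2\beta_l$. Using $\Prob(Y_k=1)=\beta_k$ and dividing by
$r^k$, we obtain
\[
\ii\eta_kG_{kk}b_k\Big(\E[g(\hZ)\mid Y_k=1]-\E g(\hZ)\Big)
-\tfrac12\sigma_k^2\eta_k^2\,\E g(\hZ)=o(1).
\]
By \eqref{eq:close} and (I$_k$), $\hZ-r^kZ_S\to0$ in probability. By (II$_k$)
with $l=n=k$, the same holds conditionally on $Y_k=1$, and on that event
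$Z_k=0$. So $\E g(\hZ)=\phi_k^{(r)}+o(1)$ and
$\E[g(\hZ)\mid Y_k=1]=\psi_k^{(r)}+o(1)$. Since
$d_k=\sigma_k^2/(2G_{kk}b_k)$, we get
\begin{equation}\label{eq:psi}
(1-\ii d_k\eta_k)\,\phi_k^{(r)}=\psi_k^{(r)}+o(1).
\end{equation}

If $\eta_l=0$ for all $l>k$, then $\psi_k^{(r)}=1$. L\'evy's continuity theorem
now shows that
\begin{equation}\label{eq:marginal}
r^kZ_k\Rightarrow Z_k^\ast,\quad\text{an exponential variable with mean }d_k .
\end{equation}
For general $\eta$ we have
$|\phi_k^{(r)}-\phi_{k+1}^{(r)}|\le\E|e^{\ii\eta_kr^kZ_k}-1|$. Hence
\eqref{eq:psi} and \eqref{eq:marginal} give
\[
\limsup_{r\to0}\big|\psi_k^{(r)}-\phi_{k+1}^{(r)}\big|
\le d_k|\eta_k|+\E\big|e^{\ii\eta_kZ_k^\ast}-1\big|\le2d_k|\eta_k| .
\]
The left side does not involve $\eta_k$, so it is zero. With \eqref{eq:psi},
this proves \eqref{eq:factor}.

\paragraph*{Step 2: passing to station $k+1$.}
Let $k<J$. Statement (I$_{k+1}$) follows from (I$_k$) and \eqref{eq:marginal}.
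In view of (II$_k$), statement (II$_{k+1}$) will follow once we show that
\begin{equation}\label{eq:goal}
\Prob\big(r^nZ_k>\delta,\ Y_l=1\big)=o(r^n)
\quad\text{for all }l,n\in S_{k+1}\text{ and }\delta>0.
\end{equation}

Take $V$ from Lemma~\ref{lem:V}, and put $C_0=\sup_x|V(x)-x_k|$. Let $h$ be
smooth, with $0\le h'\le1$, with $h=0$ on $(-\infty,C_0+1]$, and with $h'=1$ on
$[C_0+2,\infty)$. Fix $n>k$ and $\delta>0$. We apply \eqref{eq:barS} with
\[
\varepsilon=(2C_0+3)\,r^n/\delta,\qquad g=h\circ V .
\]
The function $g$ and its derivatives vanish on $\{x_k\le1\}$. By
\eqref{eq:close} and (I$_{k+1}$), $\hZ_k\to0$ in probability. So the
second-order term in \eqref{eq:barS} is $o(\varepsilon)$.

Write $\omega=h'(V(\hZ))\in[0,1]$ and
$V_l=\dotp{G^{(r)}_{\cdot l},\nabla V(\hZ)}$. The $V_l$ are bounded. Since
$G^{(r)}\to G$, for small $r$ we have $V_k\ge\kappa/2$, and $V_l\le-\kappa/2$
whenever $l>k$ and $|\hZ_l|\le1$. Consequently
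$\sum_{l\in S}\beta_lV_l\ge\beta_k\kappa/2-Cr^{k+1}\ge0$, and \eqref{eq:barS}
yields
\begin{equation}\label{eq:sign}
-\sum_{l\in S}\E[Y_l\,\omega V_l]\le o(\varepsilon).
\end{equation}

Let $\mathcal{B}=\{|\hZ-\varepsilon Z_S|>1\}$. By \eqref{eq:close} and (II$_k$),
\begin{equation}\label{eq:bad}
\Prob(\mathcal{B},\ Y_l=1)=o(\varepsilon)\quad\text{for all }l\in S .
\end{equation}
Outside $\mathcal{B}$, the event $Y_l=1$ forces $|\hZ_l|\le1$. For $l=k$ this
gives $\omega=0$, and for $l>k$ it gives $V_l\le-\kappa/2$. Thus
\eqref{eq:sign} and \eqref{eq:bad} imply
\[
\frac\kappa2\sum_{l>k}\E[Y_l\,\omega]=o(\varepsilon).
\]
Finally, outside $\mathcal{B}$ the event $r^nZ_k>\delta$ forces
$\hZ_k>2C_0+2$, and hence $\omega=1$. One more use of \eqref{eq:bad} gives
\eqref{eq:goal}. The induction is complete.

\medskip
We now have \eqref{eq:factor} for every $k\in\call$. Therefore
\[
\lim_{r\to0}\phi_1^{(r)}=\prod_{k=1}^J\frac{1}{1-\ii d_k\eta_k}
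\quad\text{for all }\eta\in\R^J .
\]
By (I$_1$), $rZ_H\to0$ in probability. This proves Theorem~\ref{thm:main}.
\qed

\medskip
Up to the labelling of the classes, Proposition~\ref{prop:example} is a special
case of Theorem~\ref{thm:main} and (II$_2$).

\section{Conclusion}

The product-form limit does not depend on moment bounds for the low-priority
queues. It is enough that the lighter queues be negligible, in probability,
while a heavier station is idle. The $\calp$-matrix condition guarantees this
through one explicit test function. The high-priority queues enter only through
uniform integrability. Stability and this uniform integrability remain
hypotheses, and we have not addressed which networks satisfy them.

\appendix

\section{Postponed Proofs of Main Result}\label{sec:appendix}

\subsection{Idle Probabilities and Event Rates}\label{sec:rates}

We treat arrivals and services together, as \emph{clocks} $a$. The arrival
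clocks are $a=(e,l)$, $l\in\cale$, and the service clocks are $a=(s,l)$,
$l\in\calk$. Their data are as follows, where $Y_{l+}=1$ if $l$ is the top class
at its station.
\[
\begin{array}{c|ccccc}
a&\nu_a&\bar\nu_a&\chi_a&\zeta_a&v_a=\E\zeta_a\\\hline
(e,l)&\alpha_l&\alpha_l&1&e^{(l)}&e^{(l)}\\
(s,l)&\mu_l^{(r)}&\lambda_l&Y_{l+}-Y_l&\xi^{(l)}-e^{(l)}&-(I-P^\top)e^{(l)}
\end{array}
\]
The normalized residual time $U_a=\nu_aR_a$ decreases at rate $\nu_a\chi_a$. At
an event of type $a$, it jumps from $0$ to a fresh copy of $T_a$, and $Z$
changes by a fresh copy of $\zeta_a$. Let $N_a(t)$ count these events in
$(0,t]$, and let $(T_a(i),\zeta_a(i))$ be the pair drawn at the $i$th of them.

We have $\lambda_lm_l^{(r)}=\beta_{l+}-\beta_l$, where $\beta_{l+}=1$ for a top
class. Hence $\nu_a\chi_a-\bar\nu_a$ is $0$ for an arrival clock, and
\begin{equation}\label{eq:speed}
\nu_a\chi_a-\bar\nu_a=-\mu_l^{(r)}\big((I-B)(Y-\beta)\big)_l
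\quad\text{for }a=(s,l).
\end{equation}
The traffic equation says that $\sum_av_a\bar\nu_a=0$. So
\begin{equation}\label{eq:drift}
\sum_av_a\nu_a\chi_a=A^{(r)}(Y-\beta).
\end{equation}

We use three standard facts, always with $t\ge1$.
\begin{enumerate}
\item[(a)] An integrable increment $\Phi(t)-\Phi(0)$ of a stationary real
process has mean zero. To see this, truncate $\Phi$ and apply dominated
convergence.
\item[(b)] $\E N_a(t)^2\le Ct^2$. Indeed, $N_a(t)-1$ is at most the number of
partial sums of $T_a(\cdot)$ in $[0,\nu_at]$. This is a renewal count, and
$\nu_a$ is bounded in $r$.
\item[(c)] The time and type of an event are determined by the history before
it, and the pair drawn at the event is fresh. So, in an expected sum over the
events in $(0,t]$, each term may be replaced by its conditional mean given that
history. In particular, Wald's identities hold: the sum
$\sum_{i\le N_a(t)}\varphi(T_a(i),\zeta_a(i))$ has mean $\E N_a(t)\,\E\varphi$,
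and its second moment is $\E N_a(t)\,\E\varphi^2$ if $\E\varphi=0$.
\end{enumerate}

\begin{lemma}\label{lem:rates}
We have $\E Y=\beta$, and
$\E|N_a(t)-\bar\nu_at|\le C(\sqrt t+rt)$ for all $a$ and all $t\ge1$.
\end{lemma}

\begin{proof}
Write $\Phi\approx\Psi$ if $\E(\Phi-\Psi)=0$ and $\E|\Phi-\Psi|\le C\sqrt t$.
The increment
\[
U_a(t)-U_a(0)=\sum_{i\le N_a(t)}T_a(i)-\nu_a\int_0^t\chi_a(s)\,ds
\]
is integrable, so it has mean zero by (a). Its positive part is at most
$(\sum_{i\le N_a(t)}T_a(i)^2)^{1/2}$, whose mean is at most $C\sqrt t$. Hence
$U_a(t)-U_a(0)\approx0$. By (b) and (c),
$\sum_{i\le N_a(t)}T_a(i)\approx N_a(t)$, and so
\begin{equation}\label{eq:N}
N_a(t)\approx\nu_a\int_0^t\chi_a(s)\,ds .
\end{equation}
Put $y=\int_0^t(Y(s)-\beta)\,ds$. By (c), \eqref{eq:N} and \eqref{eq:drift},
\begin{equation}\label{eq:Z}
Z(t)-Z(0)\approx\sum_av_aN_a(t)\approx A^{(r)}y .
\end{equation}
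The left side has mean zero by (a), and $A^{(r)}$ is invertible. Thus
$\E Y=\beta$.

It follows that $\E|y_L|\le2t\sum_{j\in\call}\beta_j\le Crt$. By
Assumption~\ref{ass:ui}, $\E|Z_H(t)-Z_H(0)|\le C$. Since $(A_H^{(r)})^{-1}$ is
bounded, the $\calh$-rows of \eqref{eq:Z} give $\E|y_H|\le C(\sqrt t+rt)$. Now
use \eqref{eq:N} and \eqref{eq:speed}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bar}}\label{sec:barproof}

It remains to construct $W$ and prove \eqref{eq:bar}. We first choose a
truncation level $M=M(r)\to\infty$ such that
\begin{equation}\label{eq:M}
\varepsilon M\to0\quad\text{and}\quad\E(T_a-M)^+=o(\varepsilon)
\quad\text{for all }a .
\end{equation}
To do so, let $\gamma=\max_a\E[T_a^2\one\{T_a>\varepsilon^{-1/2}\}]$, which
tends to $0$, and put $M=\varepsilon^{-1}\max(\varepsilon,\gamma)^{1/2}$. Then
$M\ge\varepsilon^{-1/2}$ and
$\E(T_a-M)^+\le\gamma/M\le\varepsilon\cdot\varepsilon M$, as required. Define
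\[
W(t)=\varepsilon\Big(Z(t)-\sum_av_a\min\{U_a(t),M\}\Big).
\]
This process is stationary, and $|W-\varepsilon Z|\le C\varepsilon M=o(1)$.

Between events, \eqref{eq:drift} shows that $W$ moves with velocity
\[
\varepsilon A^{(r)}(Y-\beta)-\varepsilon\sum_av_a\nu_a\chi_a\one\{U_a>M\}.
\]
The second term has $L^1$ norm $o(\varepsilon^2)$. Indeed, applying (a) and (c)
to $(U_a-M)^+$ gives
\[
\E\big[\nu_a\chi_a\one\{U_a>M\}\big]=\E N_a(1)\,\E(T_a-M)^+=o(\varepsilon).
\]

At an event of type $a$, the process $W$ jumps by $\varepsilon\Delta_a$, where
$\Delta_a=\zeta_a-v_a\min\{T_a,M\}$. Let $\Sigma_a=\Cov(\zeta_a-v_aT_a)$. By
\eqref{eq:M} and Assumption~\ref{ass:moment},
\[
\E\Delta_a=o(\varepsilon),\qquad
\E\Delta_a\Delta_a^\top=\Sigma_a+o(1),\qquad
\E|\Delta_a|^3\le CM=o(1/\varepsilon).
\]
Taylor's formula therefore gives, uniformly in $x\in\R^K$,
\[
\E f(x+\varepsilon\Delta_a)-f(x)
=\tfrac12\varepsilon^2\,\Sigma_a:\nabla^2f(x)+o(\varepsilon^2).
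\]
Note that
$\theta^\top\Sigma_a\theta=\Var\dotp{\theta,\zeta_a}
+\Var(T_a)\dotp{\theta,v_a}^2$. Comparing with \eqref{eq:q}, we find that
$\sum_a\bar\nu_a\Sigma_a=\Sigma$.

Now let $t=\varepsilon^{-1/2}$. Number the events in $(0,t]$ by $n$. Let $a_n$
be the type of event $n$, and let $W_n^-$ be the value of $W$ just before it.
The number of events is at most
\[
\Xi=t+\sum_a\sum_{i\le N_a(t)}(1+T_a(i)),
\]
and the total variation of $W$ on $[0,t]$ is at most $C\varepsilon\Xi$. By (b)
and (c), $\E\Xi^2\le Ct^2$. In particular $f(W(t))-f(W(0))$ is integrable, so it
has mean zero by (a). Splitting it into its continuous part and its jumps, and
using (c), we obtain
\begin{equation}\label{eq:ito}
0=\varepsilon t\,\E\dotp{A^{(r)}(Y-\beta),\nabla f(W)}
+\frac{\varepsilon^2}{2}\,\E\sum_n\Sigma_{a_n}:\nabla^2f(W_n^-)
+o(\varepsilon^2t).
\end{equation}
Since $\nabla^2f$ is Lipschitz, replacing each $W_n^-$ by $W(0)$ changes the
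expected sum by at most $C\varepsilon\E\Xi^2\le C\varepsilon t^2=o(t)$. The sum
then becomes $\sum_aN_a(t)\,\Sigma_a:\nabla^2f(W(0))$. By
Lemma~\ref{lem:rates}, replacing $N_a(t)$ by $\bar\nu_at$ costs a further
$o(t)$. So the expected sum in \eqref{eq:ito} equals
$t\,\E[\Sigma:\nabla^2f(W)]+o(t)$. Dividing \eqref{eq:ito} by $\varepsilon t$
gives \eqref{eq:bar}. \qed

\subsection{Proof of Lemma~\ref{lem:algebra}}\label{sec:algebra}

The columns of $B$ indexed by $\call$ vanish. So
$A_L=(I-P_L^\top)\diag(\mu_L)$ and $A_{HL}=-P_{LH}^\top\diag(\mu_L)$, which
gives
\[
A_L-A_{LH}A_H^{-1}A_{HL}=R\diag(\mu_L).
\]
By Schur's formula,
$\det A_{\calh\cup D}=\det A_H\cdot\det R_D\cdot\prod_{j\in D}\mu_j$ for every
$D\subseteq\call$. By Assumption~\ref{ass:P}, these determinants are nonzero and
have a common sign. Thus $A_F$ is invertible, and
$\det G_D=\det A_{F\cup D}/\det A_F>0$ for every $D\subseteq S$.

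Let $u=u^{(k)}$. The definition of $u_H$ gives $(u^\top A)_H=0$ and
$(u^\top A)_L=u_L^\top R\diag(\mu_L)$. By the definition of $w$, entry $j$ of
$R^\top u_L=(I-Q)u_L$ is $0$ for $j<k$, and it is $1-w_{kk}$ for $j=k$. Hence
$(u^\top A)_F=0$. Since $u_S=e^{(k)}$, this means that
$u_F^\top=-A_{kF}A_F^{-1}$, so $u^\top$ is row $k$ of $\Pi$. Finally,
$G_{kk}=(u^\top A)_k=(1-w_{kk})\mu_k$. \qed

\end{document}
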